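\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\op{{\mathtt{op}}}
\def\SU{{\rm SU(2)}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Hardy--Littlewood type inequalities for measures\\ and sharp Fourier multiplier theorems on SU(2)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we compare the size of a measure on $\SU$ with the operator norms of its Fourier coefficients. There is an absolute constant $\alpha_0>1$ such that, for $1<\alpha\le\alpha_0$, the $l$-th coefficient of an $\alpha$-dimensional measure is $O(l^{-(\alpha-1)/4})$ up to a logarithmic factor. The exponent is best possible. More generally, slow decay is governed by the mass of the $l^{-1/2}$-neighbourhoods of cosets of maximal tori. As a consequence, we obtain a multiplier theorem which is sharp up to the endpoint for every $1<p<\infty$, and a geometric description of the positive $L^p$-improving measures on $\SU$.
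\end{abstract}

\section{Introduction}

Let $\mu$ be a finite positive measure on a compact group, and let $A_\mu f=f*\mu$ be the Fourier multiplier with symbol $\widehat\mu$. It is bounded on every $L^p$. Two questions of Stein ask for finer information. The first \cite{St1} is to find multiplier conditions that really depend on $p$. The second \cite{St2} is to decide from the size of $\mu$ whether $A_\mu$ maps $L^p$ to $L^q$ for some $q>p$.

Both questions lead to a problem of the kind studied by Hardy and Littlewood \cite{HL}: to bound the Fourier coefficients by the size of the measure. The usual size condition is that of Frostman. We call $\mu$ an \emph{$\alpha$-Frostman measure} if $\mu(B)\le r^\alpha$ for every ball $B$ of radius $r$. On the circle no such condition with $\alpha<1$ forces any decay, as Riesz products show, and yet these measures can be $L^p$-improving \cite{Bo}.

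On $\SU$, the quantity which enters multiplier theorems is the operator norm of the symbol. Let us recall the result of Akylzhanov, Nursultanov and Ruzhansky.

\begin{thm}[{\cite[Theorem 4.1]{ANR}}]\label{ANR}
If $1<p\le2\le q<\infty$ and $A$ is a Fourier multiplier on $\SU$ with symbol $\sigma_A$, then
\[
\|A\|_{L^p\to L^q}\lesssim\sup_{s>0}s\Big(\sum_{\|\sigma_A(l)\|_\op>s}(2l+1)^2\Big)^{\frac1p-\frac1q}.
\]
\end{thm}

Thus one wants to know the number $\gamma(\alpha)$, the supremum of those $\gamma$ for which every $\alpha$-Frostman measure on $\SU$ satisfies $\|\widehat\mu(l)\|_\op=O(l^{-\gamma})$. The Haar measure of a maximal torus shows that $\gamma(\alpha)=0$ for $\alpha\le1$. Plancherel's identity and the multiplicity argument of Sarnak and Xue \cite{SX} give $\gamma(\alpha)\ge(\alpha-2)/2$, see \cite{dS1}. In the related Euclidean problem of spherical averages \cite{W,DZ}, the exponent of Du and Zhang corresponds to decay only for $\alpha>3/2$. Positivity of $\gamma(\alpha)$ for all $\alpha>1$ is a sum-product phenomenon. It follows from the method of Bourgain and Gamburd \cite{BG}, see also \cite{LS,dS2,BdS}, which gives an unspecified exponent. Sharper results are available for central measures, see e.g.\ \cite{RT,Ha}. As far as we know, $\gamma(\alpha)$ has not been determined for any $1<\alpha<3$.

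In this paper we determine it on an interval starting at the critical dimension. Briefly, there is an absolute constant $\alpha_0>1$ such that
\begin{equation}\label{intro1}
\gamma(\alpha)=\frac{\alpha-1}4,\qquad 1\le\alpha\le\alpha_0,
\end{equation}
see Corollary \ref{Frost}. For these $\alpha$ and all $1<p<\infty$, the symbol $(2l+1)^s\widehat\mu(l)$ is an $L^p$-multiplier for every $\alpha$-Frostman measure if
\begin{equation}\label{intro2}
s<\frac{\alpha-1}{2\max(p,p')},
\end{equation}
and this fails for every $s$ above the threshold (Theorems \ref{upper} and \ref{sharp}). Behind these statements is Theorem \ref{main}, which bounds $\widehat\mu(l)$ by the mass that $\mu$ gives to tubes around cosets of tori. It also answers Stein's second question for positive measures on $\SU$ (Theorem \ref{improving}). That qualitative answer could also be extracted from the flattening lemma of \cite{BdS}. The new point is the sharp exponents.

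The constant $\alpha_0$ is not explicit. For $\alpha_0<\alpha<3$ we obtain the right order, $c(\alpha-1)\le\gamma(\alpha)\le(\alpha-1)/4$, but we do not know whether \eqref{intro1} persists.

Sum-product arguments lose constant factors in exponents, so they cannot give \eqref{intro1} directly. We use them only to prove an inverse theorem: a matrix coefficient can be large on a set of positive dimension only if the vector concentrates on a small cap, or the measure concentrates on a tube of radius less than $l^{-1/2}$. The exact exponent then comes from almost orthogonality between tubes and an induction on the size of the caps. The passage to approximate groups follows \cite{BG}. The use of commutators and conjugates to produce small elements goes back to the Solovay--Kitaev argument and to \cite{BG2}.

The paper is organised as follows. Section \ref{S2} contains the notation and the inequalities for measures. We prove lower bounds for multipliers in Section \ref{S3} and upper bounds in Section \ref{S4}. In Section \ref{S5} we prove the results of Section \ref{S2}, using the inverse theorem, which is proved in Section \ref{S6}.

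The letters $c,C$ denote positive constants. We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ if $x\lesssim y\lesssim x$.

\section{Hardy--Littlewood type inequalities on SU(2)}\label{S2}

Let $G=\SU$, and let $|E|$ denote the normalised Haar measure of $E\subset G$. For $l\in\frac12\mathbb N_0$ let $t^l$ be the irreducible unitary representation on the space $V_l$ of dimension $2l+1$. We set
\[
\widehat\mu(l)=\int t^l(g)^*\,d\mu(g),\qquad f*\mu(u)=\int f(ug^{-1})\,d\mu(g),
\]
so that $\widehat{f*\mu}(l)=\widehat\mu(l)\widehat f(l)$. The image of $\mu$ under inversion is $\check\mu$. Schur's orthogonality relations give
\begin{equation}\label{Schur}
\int|\la t^l(g)v,w\ra|^2\,dg=\frac{\|v\|^2\|w\|^2}{2l+1}.
\end{equation}

We identify the Lie algebra with $\mathbb R^3$ so that $\Ad(\exp X)$ is the rotation through the angle $|X|$ about $X$. Then $G$ acts on the unit sphere $S^2$. We write $d$ both for the resulting bi-invariant distance on $G$ and for the geodesic distance on $S^2$. Balls in $S^2$ are called caps. A \emph{tube of radius $\rho$} is a set
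\[
T(x,y;\rho)=\{g\in G: d(gx,y)\le\rho\},\qquad x,y\in S^2,
\]
that is, the $\rho$-neighbourhood of a coset of a maximal torus. Inversion and left and right translations take tubes to tubes, and balls to balls, of the same radius.

For $x\in S^2$ choose, measurably, a unit vector $\psi_x\in V_l$ with $t^l(\exp sx)\psi_x=e^{-ils}\psi_x$. These are the coherent states \cite{Pe}. The vector $t^l(g)\psi_x$ is a unimodular multiple of $\psi_{gx}$, and
\begin{equation}\label{coh}
|\la\psi_x,\psi_y\ra|=\cos^{2l}\big(d(x,y)/2\big)\le e^{-l\,d(x,y)^2/4}.
\end{equation}
Throughout, $h=l^{-1/2}$. The main result of the paper is the following.

\begin{thm}\label{main}
For every $0<\sigma\le1$ there are $\kappa_0\in(0,1]$ and $C$ with the following property. Let $0<\kappa\le\kappa_0$, and let $\mu$ be a positive measure on $G$ such that
\begin{equation}\label{hyp}
\mu(T\cap B)\le\rho^\kappa r^\sigma
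\end{equation}
for all tubes $T$ of radius $\rho>0$ and all balls $B$ of radius $r>0$. Then for $l\ge2$ and all unit vectors $v,w\in V_l$,
\begin{equation}\label{mainineq}
\int|\la t^l(g)v,w\ra|^2\,d\mu(g)\le C(\log l)^C\,l^{-\kappa/2}.
\end{equation}
Equivalently, $\|\widehat{f\mu}(l)\|_\op^2\le C(\log l)^C\,l^{-\kappa/2}\|f\|_{L^2(\mu)}^2$ for all $f$.
\end{thm}

For measures of positive dimension this has a nearly exact converse.

\begin{thm}\label{two}
Given $\sigma,\theta\in(0,1)$, there is $\kappa_1>0$ such that the following holds for $0<\kappa\le\kappa_1$ and every $\sigma$-Frostman measure $\mu$.
\begin{enumerate}
\item If $\mu(T)\lesssim\rho^\kappa$ for all tubes of radius $\rho$, then
$\|\widehat{f\mu}(l)\|_\op\lesssim l^{-(1-\theta)\kappa/4}\|f\|_{L^2(\mu)}$ for all $f$ and $l\ge1$.
\item If $\|\widehat{f\mu}(l)\|_\op\lesssim l^{-\kappa/4}\|f\|_{L^2(\mu)}$ for all $f$ and $l\ge1$, then $\mu(T)\lesssim\rho^\kappa$ for all tubes of radius $\rho$.
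\end{enumerate}
\end{thm}

\begin{cor}\label{Frost}
There is $\alpha_0\in(1,2]$ such that every $\alpha$-Frostman measure with $1<\alpha\le\alpha_0$ satisfies
\[
\|\widehat\mu(l)\|_\op\le C(\log l)^C\,l^{-(\alpha-1)/4},\qquad l\ge2.
\]
Moreover, \eqref{intro1} holds, and $c(\alpha-1)\le\gamma(\alpha)\le(\alpha-1)/4$ for $1<\alpha<3$.
\end{cor}

The proofs are given in Section \ref{S5}.

\section{Lower bounds for Fourier multipliers on SU(2)}\label{S3}

We first show that the mass of tubes is an obstruction both to decay and to $L^p$--$L^q$ boundedness.

\begin{thm}\label{lower}
Let $\mu$ be a finite positive measure, $l\ge1$, $0<\rho\le1$ and $1\le p\le q\le\infty$. Then
\begin{align}
\sup_{x,y}\mu(T(x,y;l^{-1/2}))&\lesssim\sup_{\|v\|=\|w\|=1}\int|\la t^l(g)v,w\ra|^2\,d\mu(g),\label{low1}\\
\sup_{x,y}\mu(T(x,y;\rho))&\lesssim\rho^{2(\frac1p-\frac1q)}\|A_\mu\|_{L^p\to L^q}.\label{low2}
\end{align}
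\end{thm}

\begin{proof}
For \eqref{low1} take $v=\psi_x$, $w=\psi_y$ and use \eqref{coh}. For \eqref{low2} let $T=T(x,y;\rho)$, and let $f$ be the indicator function of $T(y,y;2\rho)$. If $u,g\in T$, then $f(ug^{-1})=1$, so $f*\mu\ge\mu(T)$ on $T$. Both tubes have Haar measure $\asymp\rho^2$.
\end{proof}

Let $A_{\mu,s}$ be the Fourier multiplier with symbol $(2l+1)^s\widehat\mu(l)$. The next example is of Knapp type, as in \cite{W}.

\begin{thm}\label{sharp}
Let $1<\alpha<3$, $1<p<\infty$ and $s>\frac{\alpha-1}{2\max(p,p')}$. Then there is an $\alpha$-Frostman measure $\mu$ for which $A_{\mu,s}$ is unbounded on $L^p$.
\end{thm}

\begin{proof}
The adjoint of $A_{\mu,s}$ is $A_{\check\mu,s}$, so we may assume that $p\le2$. Let $l$ be large and $n=\lfloor h^{1-\alpha}\rfloor$. Fix $e\in S^2$, and choose $a_1,\dots,a_n\in G$ such that the points $y_i=a_ie$ are $cn^{-1/2}$-separated. Let $\check\mu_l$ be the law of $a_i\exp(Y)\exp(\theta e)$. Here $i,Y,\theta$ are independent, $i$ is uniform, $Y$ is uniform in the disc of radius $h$ in $e^\perp$, and $\theta\in[0,4\pi)$ has density $(1+\cos l\theta)/4\pi$.

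The density of $\check\mu_l$ is $O(h^{\alpha-3})$, so a ball of radius $r\le h$ has mass $O(r^\alpha)$. A ball of radius $h\le r\le1$ meets $O(1+nr^2)$ of the tubes $T(e,y_i;h)$, each in mass $O(r/n)$. Its mass is therefore again $O(r^\alpha)$.

The average of $t^l(\exp Y)$ commutes with the stabiliser of $e$. Hence it multiplies $\psi_e$ by a scalar $c_l$, which is the average of $\cos^{2l}(|Y|/2)$, and so $c_l\asymp1$. For $f(u)=\la t^l(u)\psi_e,\psi_e\ra$ we get
\[
f*\mu_l(u)=\frac{c_l}{2n}\sum_{i=1}^nf(ua_i).
\]
By \eqref{coh}, $\|f\|_{L^p}\asymp h^{2/p}$. Since $n^{-1/2}\ge h^{(\alpha-1)/2}$ and $\alpha<3$, the $n$ tubes $T(y_i,e;h)$ are disjoint, and by \eqref{coh} the sum has modulus $\gtrsim1$ on each of them. Consequently,
\[
\|A_{\mu_l,s}\|_{L^p\to L^p}\gtrsim l^sn^{-1/p'}\asymp l^{s-(\alpha-1)/(2p')}\to\infty.
\]
Apply the uniform boundedness principle on the Banach space of complex measures with the norm $\sup_{g,r}r^{-\alpha}|\mu|(B(g,r))$. It gives one such measure for which $A_{\mu,s}$ is unbounded. A multiple of one of its four positive parts is the required measure.
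\end{proof}

\section{Upper bounds for Fourier multipliers on SU(2)}\label{S4}

\begin{thm}\label{upper}
Let $\mu$ be an $\alpha$-Frostman measure with $1<\alpha\le\alpha_0$.
\begin{enumerate}
\item If $1<p<\infty$ and \eqref{intro2} holds, then $A_{\mu,s}$ is bounded on $L^p$.
\item $A_\mu$ maps $L^p$ to $L^q$ if $(\frac1p,\frac1q)$ is in the interior of the triangle with vertices $(0,0)$, $(1,1)$ and $(\frac{1+\tau}2,\frac{1-\tau}2)$, where $\tau=\frac{\alpha-1}{11-3\alpha}$.
\end{enumerate}
\end{thm}

The first part is sharp up to the endpoint by Theorem \ref{sharp}. We do not claim that the second is.

\begin{proof}
Take $\beta\in C_c^\infty(\frac12,2)$ with $\sum_N\beta(n/N)=1$ for $n\ge1$, where $N=1,2,4,\dots$. Let $k_N$ be the central function with symbol $(2l+1)^s\beta((2l+1)/N)$. The character formula and Poisson summation give
\[
|k_N(g)|\lesssim N^{3+s}(1+Nd(g,1))^{-4}.
\]
Hence convolution with $k_N*\mu$ has norm $O(N^s)$ on $L^1$ and on $L^\infty$, and norm $O(N^{s+3-\alpha})$ from $L^1$ to $L^\infty$. By Corollary \ref{Frost}, its norm on $L^2$ is $O(N^{s-(\alpha-1)/4+\varepsilon})$ for every $\varepsilon>0$. Both statements follow by interpolating and summing over $N$.
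\end{proof}

\begin{thm}\label{improving}
For a finite positive measure $\mu$ on $\SU$ the following are equivalent.
\begin{enumerate}
\item $A_\mu$ maps $L^p$ to $L^q$ for some $1<p<q<\infty$.
\item For some $\kappa>0$, we have $\mu(T)\lesssim\rho^\kappa$ for all tubes of radius $\rho$.
\item For some $\gamma>0$, we have $\|\widehat\mu(l)\|_\op\lesssim(2l+1)^{-\gamma}$.
\end{enumerate}
\end{thm}

\begin{proof}
The first statement implies the second by \eqref{low2}. Assume the second, with $\kappa\le1$. Every ball lies in a tube of the same radius, so $\mu(T\cap B)\lesssim\min(\rho,r)^\kappa$. Thus a multiple of $\mu$ satisfies \eqref{hyp} with the exponents $\min(\kappa/2,\kappa_0(\kappa/2))$ and $\kappa/2$, and Theorem \ref{main} gives the third statement. The third, with $\gamma\le1$, implies the first by Theorem \ref{ANR} with $\frac1p-\frac1q=\frac\gamma3$.
\end{proof}

\section{Proofs of Theorems from Section \ref{S2}}\label{S5}

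We begin with two lemmas. We write $d(x,\pm x')=\min(d(x,x'),d(x,-x'))$.

\begin{lem}\label{cross}
If $d(x,\pm x')\ge s$ or $d(y,\pm y')\ge s$, then $T(x,y;r)\cap T(x',y';r)$ is covered by two balls of radius $O(r/s)$.
\end{lem}

\begin{proof}
By inversion it suffices to treat the first case. If $g,g'$ are in the intersection, then $g^{-1}g'$ moves both $x$ and $x'$ by at most $2r$. So it moves an orthonormal frame by $O(r/s)$, and lies within $O(r/s)$ of $\pm1$.
\end{proof}

Let $dx$ be the invariant measure on $S^2$ of mass $2l+1$. Define
\[
J:L^2(S^2)\to V_l,\qquad J\phi=\int\phi(x)\psi_x\,dx .
\]
Then $J^*w(x)=\la w,\psi_x\ra$, and $JJ^*=I$ by \eqref{Schur}. Thus $P=J^*J$ is an orthogonal projection, whose kernel is bounded by \eqref{coh}. Also $t^l(g)J\phi=J\phi^g$, where $|\phi^g(x)|=|\phi(g^{-1}x)|$. Finally,
\[
t^l(\exp X)=e^{-iS_X},\qquad S_X=Ja_XJ^*,\qquad a_X(x)=(l+1)\,X\cdot x .
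\]
Indeed, the infinitesimal generator and $Ja_XJ^*$ are both linear and equivariant in $X$, hence proportional, and both have expectation $l\,X\cdot x$ in the state $\psi_x$.

\begin{lem}\label{calc}
Let $l\ge1$.
\begin{enumerate}
\item If $E,E'\subset S^2$ are at distance at least $s$, then $\|1_EP1_{E'}\|\lesssim e^{-cs^2/h^2}$. In particular, if $g(\supp\phi)$ and $\supp\chi$ are at distance at least $s$, then
\[
|\la t^l(g)J\phi,J\chi\ra|\lesssim e^{-cs^2/h^2}\|\phi\|_2\|\chi\|_2 .
\]
\item $\|t^l(\exp X)J-Je^{-ia_X}\|\lesssim|X|/h$.
\item Let $1\le K\le\pi/h$, and let $\phi$ be supported in the cap of radius $4Kh$ about $x_0$, with $\|\phi\|_2\le1$. Put
\[
U=\{\exp X:\ |X\cdot x_0|<K^{-3},\ |X-(X\cdot x_0)x_0|<hK^{-2}\}.
\]
For $u\in U$, the vector $t^l(u)J\phi$ is within $O(1/K)$ of a unimodular multiple of $J\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
The first part is Schur's test with \eqref{coh}. The same test gives $\|[a_X,P]\|\lesssim hl|X|=|X|/h$. Since $JP=J$, we have $S_XJ-Ja_X=J[a_X,P]$. The second part follows by differentiating $e^{isS_X}Je^{-isa_X}$ in $s$.

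For the third part put $a=a_X-a_X(x_0)$ and $\varrho(x)=d(x,x_0)$. Then $|a|\lesssim lK^{-3}(Kh\varrho+\varrho^2)$. Schur's test gives $\|\varrho^jP\phi\|_2\lesssim(Kh)^j$ for $j=1,2$. Hence $\|(S_X-a_X(x_0))J\phi\|\le\|aP\phi\|_2\lesssim1/K$, which proves the claim.
\end{proof}

Fix $0<\sigma\le1$. A vector $v\in V_l$ is called \emph{$(K,\tau)$-diffuse} if $v=J\phi$, where $\|\phi\|_2\le1$, $\phi$ is supported in a cap of radius $4Kh$, and
\[
\int_D|\phi|^2\,dx\le K^{-\tau}\quad\text{for every cap $D$ of radius }hK^{1/5}.
\]
A positive measure $\nu$ is called \emph{$(K,\tau)$-diffuse} if it is $\sigma$-Frostman, $\nu(G)\le1$, and
\[
\nu(T)\le K^{-\tau}\quad\text{for every tube $T$ of radius }hK^{-1/10}.
\]
The following inverse theorem is proved in Section \ref{S6}.

\begin{thm}\label{inverse}
For every $\tau>0$ there are $\gamma\in(0,\tau]$ and $K_0$, depending only on $\sigma$ and $\tau$, such that the following holds. If $K_0\le K\le\pi/h$, if $v$ and $\nu$ are $(K,\tau)$-diffuse, and if $\|w\|\le1$, then
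\[
\int|\la t^l(g)v,w\ra|^2\,d\nu(g)\le K^{-\gamma}.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\tau=\sigma/100$. Let $\gamma_1$ be the exponent given by Theorem \ref{inverse} for $\tau$, let $a=\gamma_1/12$, and let $\gamma_2\le a$ be the exponent given for $a$ in place of $\tau$. We take $\kappa_0=\gamma_2$. Constants in this proof depend only on $\sigma$.

For $1\le K\le\pi/h$ let $I(K)$ be the supremum of
\[
h^{-\kappa}\int|F|^2\,d\mu,\qquad F(g)=\la t^l(g)J\phi,J\chi\ra,
\]
over all $\phi,\chi$ of norm at most $1$, each supported in some cap of radius $Kh$. Since $JJ^*=I$, we have to show that $I(\pi/h)\lesssim(\log l)^C$.

Let the two caps have centres $x_0,y_0$, and put $T_0=T(x_0,y_0;3Kh)$. By Lemma \ref{calc}(1) and \eqref{hyp}, the complement of $T_0$ contributes
\[
\lesssim\sum_{j\ge0}(2^jK)^\kappa e^{-c4^jK^2}\lesssim1 .
\]
In particular $I(K)\lesssim K^\kappa$. We shall prove that for large $K$
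\begin{equation}\label{rec}
I(K)\lesssim1+I(K^{1/2}).
\end{equation}
The theorem follows after $O(\log\log l)$ iterations.

Let $\nu=\frac1{100}(Kh)^{-\kappa}\mu|_{T_0}$. By \eqref{hyp}, $\nu$ is $\sigma$-Frostman, $\nu(G)\le1$, and
\begin{equation}\label{planck}
\nu(T)\lesssim K^{-\kappa}\quad\text{for every tube $T$ of radius }3h .
\end{equation}
For \eqref{rec} it suffices to show that
\begin{equation}\label{goal}
\int|F|^2\,d\nu\lesssim K^{-\kappa}\big(1+I(K^{1/2})\big).
\end{equation}

Partition $S^2$ into cells of diameter at most $hK^{1/5}$, in such a way that a cap of radius $O(hK^{1/5})$ meets $O(1)$ cells. Write $\phi=\phi_1+\phi_2+\phi_3$, according to whether the integral of $|\phi|^2$ over a cell is greater than $K^{-2\tau}$, lies in $(K^{-6\tau},K^{-2\tau}]$, or is at most $K^{-6\tau}$. Split $\chi$ in the same way. It is enough to prove \eqref{goal} for each of the nine pairs $(\phi_i,\chi_j)$, and they fall into three cases.

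\medskip\noindent\emph{Case 1: $\{i,j\}=\{1,3\}$.}
Say $i=1$; the other case is symmetric. The $hK^{1/5}$-neighbourhood of $g(\supp\phi_1)$ meets $O(K^{2\tau})$ cells. By Lemma \ref{calc}(1),
\[
|F(g)|^2\le\|1_{g(\supp\phi_1)}P\chi_3\|_2^2\lesssim K^{2\tau-6\tau}\le K^{-\kappa}.
\]

\medskip\noindent\emph{Case 2: $i,j\le2$.}
Now $\phi$ and $\chi$ are each supported on at most $K^{6\tau}$ cells. Group the cells into regions by assigning each of them to a nearest point of a maximal $\frac12hK^{1/2}$-separated set. Each region lies in a cap of radius $hK^{1/2}$. The regions can be coloured with $O(1)$ colours so that $d(x,\pm x')\ge hK^{1/2}$ whenever $x,x'$ lie in distinct regions of the same colour. We may assume that each of $\phi,\chi$ is supported on regions of one colour.

Write $F=\sum F_{Q,Q'}$, where $F_{Q,Q'}$ is formed from $\phi1_Q$ and $\chi1_{Q'}$. Choose a point in each cell. Let $\Omega_{Q,Q'}$ be the union of the tubes $T(x,y;3hK^{1/5})$, where $x$ and $y$ are the chosen points of the cells supporting $\phi1_Q$ and $\chi1_{Q'}$. There are at most $K^{12\tau}$ such tubes altogether. By Lemma \ref{calc}(1), $F_{Q,Q'}=O(K^{-10})$ outside $\Omega_{Q,Q'}$.

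Let $\Omega$ be the set of points which lie in two different sets $\Omega_{Q,Q'}$. By Lemma \ref{cross},
\[
\nu(\Omega)\lesssim K^{24\tau}K^{-3\sigma/10}\le K^{-\kappa}.
\]
On $\Omega$ we use $|F|\le1$. Outside $\Omega$ we have $|F|^2\lesssim\sum|F_{Q,Q'}|^2+K^{-1}$. Therefore
\[
\int|F|^2\,d\nu\lesssim K^{-\kappa}+K^{-\kappa}I(K^{1/2})\sum_{Q,Q'}\|\phi1_Q\|_2^2\|\chi1_{Q'}\|_2^2,
\]
which gives \eqref{goal}.

\medskip\noindent\emph{Case 3: $i,j\ge2$.}
Now $v=J\phi$ and $w=J\chi$ are $(K,\tau)$-diffuse. Put $r_1=hK^{-1/10}$. Remove successively from $\nu$ its restriction to a tube of radius $r_1$ on which the remaining mass exceeds $K^{-a}$. This gives $\nu=\nu'+\sum_i\nu_i$, where $\nu'$ is $(K,a)$-diffuse and there are at most $K^a$ mutually singular measures $\nu_i$, supported in tubes $T(x_i,y_i;r_1)$. By Theorem \ref{inverse},
\[
\int|F|^2\,d\nu'\le K^{-\gamma_2}\le K^{-\kappa}.
\]
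For the remaining part, let $\|f\|_{L^2(\nu)}\le1$ and $M_i=\int f(g)t^l(g)\,d\nu_i(g)$. By duality it is enough to show that
\begin{equation}\label{CS}
\Big\|\sum_iM_i^*w\Big\|^2\lesssim K^{-\kappa}.
\end{equation}

We claim that $\check\nu_j*\nu_i$ is $(K,\tau)$-diffuse if $d(y_i,\pm y_j)\ge h$. Only the condition on tubes needs proof. The mass of $T(x,y;r_1)$ is the $\nu_i\otimes\nu_j$-measure of the set of $(g,g')$ with $d(gx,g'y)\le r_1$. Suppose that $d(x,\pm x_i)\ge h/4$. For fixed $g'$, Lemma \ref{cross} confines $g$ to two balls of radius $O(K^{-1/10})$, so the mass is $O(K^{-\sigma/10})$. The same holds if $d(y,\pm x_j)\ge h/4$. In the remaining case the set is empty, since otherwise $d(y_i,\pm y_j)\le h/2+3r_1<h$. This proves the claim.

By the Cauchy--Schwarz inequality and Theorem \ref{inverse}, every $(K,\tau)$-diffuse vector $u$ now satisfies
\begin{equation}\label{orth1}
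|\la M_iu,M_ju\ra|\le K^{-\gamma_1/2}\quad\text{if }d(y_i,\pm y_j)\ge h .
\end{equation}
Applying the same argument to the measures $\check\nu_i$, we get
\begin{equation}\label{orth2}
|\la M_i^*w,M_j^*w\ra|\le K^{-\gamma_1/2}\quad\text{if }d(x_i,\pm x_j)\ge h .
\end{equation}

Partition $S^2$ into symmetric sets, each lying within distance $h$ of a pair of antipodal points, and colour them with $O(1)$ colours so that distinct sets of one colour are at distance at least $h$. In \eqref{CS} we may assume that all $x_i$ have one colour and all $y_i$ have one colour. For sets $X,Y$ of the partition, let $M_{X,Y}$ be the sum of the $M_i$ with $x_i\in X$ and $y_i\in Y$. The corresponding $\nu_i$ are supported in two tubes of radius $3h$. By \eqref{planck} and the Cauchy--Schwarz inequality,
\[
\sum_Xs_X\lesssim K^{-\kappa},\qquad\text{where }s_X=\sum_Y\|M_{X,Y}\|^2 .
\]

Put $u_X=\sum_YM_{X,Y}^*w$. This vector is the image under $J$ of an integral of the functions $\chi^{g^{-1}}$, $g\in T_0$, against a complex measure of total variation at most $1$. These functions are supported in the cap of radius $4Kh$ about $x_0$. By Minkowski's inequality, $u_X$ is $(K,\tau)$-diffuse. Write $\mathcal E=K^{2a-\gamma_1/2}=K^{-4a}$. By \eqref{orth1},
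\[
\|u_X\|^4\le\Big\|\sum_YM_{X,Y}u_X\Big\|^2\le s_X\|u_X\|^2+\mathcal E,
\]
so that $\|u_X\|^2\le s_X+\mathcal E^{1/2}$. At most $K^a$ of the $u_X$ are nonzero, and \eqref{orth2} gives
\[
\Big\|\sum_Xu_X\Big\|^2\le\sum_Xs_X+K^a\mathcal E^{1/2}+\mathcal E\lesssim K^{-\kappa}+K^{-a}.
\]
This proves \eqref{CS} and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
In the first part we have
\[
\mu(T\cap B)\lesssim\min(\rho^\kappa,r^\sigma)\le\rho^{(1-\theta/2)\kappa}r^{\theta\sigma/2},
\]
and Theorem \ref{main} applies with $\kappa_1=\kappa_0(\theta\sigma/2)$. The second part follows from \eqref{low1} by duality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Frost}]
If $\rho\le r$, then $T\cap B$ is covered by $O(r/\rho)$ balls of radius $\rho$. If $r\le\rho$, then $r^\alpha\le\rho^{\alpha-1}r$. In both cases $\mu(T\cap B)\lesssim\rho^{\alpha-1}r$. Theorem \ref{main} gives the estimate, with $\alpha_0=1+\kappa_0(1)$. Theorem \ref{sharp} with $p=2$ gives $\gamma(\alpha)\le(\alpha-1)/4$. The remaining lower bound holds because $\gamma$ is nondecreasing.
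\end{proof}

\section{The inverse theorem}\label{S6}

In this section we prove Theorem \ref{inverse}. We use three known results. Let $N(Z,r)$ be the least number of balls of radius $r$ which cover $Z$. An \emph{$L$-approximate group} is an open symmetric set $A\ni1$ such that $A^2$ is covered by $L$ left translates of $A$.

The first is Tao's form of the Balog--Szemer\'edi--Gowers theorem.

\begin{thm}[{\cite[Theorem 5.4]{T}}]\label{BSG}
Let $E\subset G$ be open and nonempty, $L\ge2$, and $\|1_E*1_E\|_2\ge|E|^{3/2}/L$. Then there are an $L^C$-approximate group $A$ and $g\in G$ such that $|A|\le L^C|E|$ and $|E\cap gA|\ge L^{-C}|E|$. The constant $C$ is absolute.
\end{thm}

The second is the product theorem of \cite{BG,dS2}, in the form given in \cite[Theorem 1.2]{HS1}.

\begin{thm}\label{PT}
There is $r_0>0$ such that for every $\sigma'>0$ there is $\varepsilon>0$ with the following property for all small $\delta$. Suppose that $Z\subset B(1,r_0)$ satisfies
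\[
N(Z,\delta)\le\delta^{-3+\sigma'},\qquad N(Z^3,\delta)<\delta^{-\varepsilon}N(Z,\delta),
\]
and $N(Z,r)\ge\delta^\varepsilon r^{-\sigma'}$ for all $r\ge\delta$. Then $Z$ lies within $\delta^\varepsilon$ of a maximal torus.
\end{thm}

The third is a special case, for the algebra $\mathbb C$, of \cite[Theorem 2.1]{HS2}. That result extends a theorem of Bourgain \cite{B}.

\begin{thm}\label{FD}
For every $\sigma'>0$ there are $s\in\mathbb N$ and $\varepsilon>0$ with the following property for all large $\Lambda$. Let $m'$ be a probability measure on the unit circle in $\mathbb C$ which gives mass at most $\Lambda^\varepsilon r^{\sigma'}$ to the $r$-neighbourhood of every line, for all $r\ge1/\Lambda$. Then
\[
\Big|\int e^{i\operatorname{Re}(\zeta u_1\cdots u_s)}\,dm'(u_1)\cdots dm'(u_s)\Big|\le\Lambda^{-\varepsilon}\quad\text{for }|\zeta|=\Lambda .
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{inverse}]
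Let $v=J\phi$, where $\phi$ is supported in the cap of radius $4Kh$ about $x_0$, and suppose that the conclusion fails. Put $L=K^\lambda$. We take $\lambda$ small in terms of $\sigma$ and $\tau$, then $\gamma$ small in terms of $\lambda$, and then $K$ large. All exponents written as $C$, $c$ or $c_i$ depend at most on $\sigma$.

\medskip\noindent\emph{Step 1: an approximate group.}
Let $\nu_0$ be the restriction of $\nu$ to the set where $|\la t^l(g)v,w\ra|>K^{-\gamma}$. Let $f_0=\nu_0*(1_U/|U|)$, with $U$ as in Lemma \ref{calc}(3), so that $|U|\asymp K^{-7}/l$. Put $\eta_0=K^{-2\gamma}$. Then $\int f_0\ge\eta_0$, and by that lemma $|\la t^l(g)v,w\ra|>\eta_0$ wherever $f_0>0$. Define
\[
\eta_{j+1}=\eta_j^5,\qquad S_j=\{g:|\la t^l(g)v,v\ra|>\eta_j\},\qquad f_{j+1}=(\check f_j*f_j)1_{S_{j+1}}.
\]
We claim that $\int f_j\ge\eta_j$ for all $j$. If this holds for $j$, then for a suitable unimodular function $\omega$ we have $\|\int\omega(g)f_j(g)t^l(g)v\,dg\|\ge\eta_j^2$. Squaring gives
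\[
\int|\la t^l(g)v,v\ra|\,(\check f_j*f_j)(g)\,dg\ge\eta_j^4,
\]
so that $\int f_{j+1}\ge\eta_j^4-\eta_j^5\ge\eta_{j+1}$. This proves the claim.

Each $f_j$ is dominated by a convolution of $\nu$, on the left and on the right, with measures of mass at most $1$. Hence $f_j\,dg$ is $(K,\tau)$-diffuse.

Let $j_0=\lceil5/\lambda\rceil$, and take $\gamma$ so small that $\eta_{j_0+1}\ge1/L$. The norms $\|f_j\|_2$ are nonincreasing, and $\|f_0\|_2^2\lesssim K^7l$. On the other hand $|S_j|\le\eta_j^{-2}/l$ by \eqref{Schur}, so $\|f_{j_0+1}\|_2^2\ge L^{-4}l$. Thus for some $1\le j\le j_0$ we have $\|f_{j+1}\|_2\ge\|f_j\|_2/L$. The function $f=f_j$ is symmetric, and therefore $\|f*f\|_2\ge\|f\|_2/L$.

Put $n=\|f\|_2^2$ and $E=\{n/(8L)^2<f<(8L)^2n\}$. This is an open subset of $S_j$, and $|E|\le(8L)^2/n$. The part of $f$ above this range has $L^1$-norm at most $(8L)^{-2}$. The part below it has $L^2$-norm at most $n^{1/2}/(8L)$. By Young's inequality, $\|(f1_E)*(f1_E)\|_2\ge n^{1/2}/(2L)$. It follows that
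\[
|E|\ge L^{-C}/n,\qquad\|1_E*1_E\|_2\ge L^{-C}|E|^{3/2}.
\]
Apply Theorem \ref{BSG}. Among $O(1)$ balls of radius $r_0/2$ covering $G$, choose one which meets $E\cap gA$ in the largest measure. Write this intersection as $z_0Z$, with $1\in Z$. Replacing $A$ by $A^2$, we have
\begin{equation}\label{Z1}
Z\subset A\cap B(1,r_0),\qquad|A^k|\le L^{Ck}|Z|\quad(k\ge1).
\end{equation}
Let $m$ be the normalised Haar measure on $Z$, and let $w'=t^l(z_0)^*v$. Since $m\le L^Cf(z_0z)\,dz$ and $z_0Z\subset S_j$, we have
\begin{gather}
m(B(g,r))\le L^Cr^\sigma,\qquad m(T(x,y;hK^{-1/10}))\le L^CK^{-\tau}<1,\label{Z2}\\
|\la t^l(z)v,w'\ra|>1/L\qquad(z\in Z).\label{Z3}
\end{gather}

\medskip\noindent\emph{Step 2: $Z$ is close to a torus.}
We show that there are $c_1\in(0,\frac12]$ and $e\in S^2$ such that
\begin{equation}\label{near}
d(ze,e)\le\min(K^{-c_1},hK^2)\qquad(z\in Z).
\end{equation}
Suppose first that $hK^2\le1$. By Lemma \ref{calc}(1), every element of $S_j$ moves $x_0$ by at most $9Kh$. So every element of $Z$ moves it by at most $18Kh$, and we may take $e=x_0$.

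Suppose now that $hK^2>1$, and put $\delta=K^{-4}$. Then $B(1,\delta)\subset U$. By \eqref{Z3}, Lemma \ref{calc}(3) and \eqref{Schur}, the $\delta$-neighbourhood of $Z$ has measure $O(L^2/l)=O(L^2K^{-2})$. Hence $N(Z,\delta)\le\delta^{-11/4}$. By \eqref{Z2}, $N(Z,r)\ge L^{-C}r^{-\sigma}$.

Some ball $B$ of radius $\delta$ satisfies $|Z\cap B|\ge|Z|/N(Z,\delta)$. The left translates of $Z\cap B$ by $3\delta$-separated elements of $Z^3$ are disjoint subsets of $A^4$. By \eqref{Z1}, $N(Z^3,\delta)\le L^CN(Z,\delta)$. Theorem \ref{PT} with $\sigma'=\min(\sigma,\frac14)$ now gives \eqref{near}.

\medskip\noindent\emph{Step 3: small elements transverse to the torus.}
Put $b=c_1/20\le1/40$. By \eqref{Z2}, $Z$ contains at least $K^{b\sigma/2}$ points which are $K^{-b}$-separated. Two of them are within $O(K^{-b\sigma/6})$ of each other. So there is an element $g_0=\exp(\vartheta e_0)\in Z^{-1}Z$ with $|e_0|=1$ and
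\[
K^{-b}\le\vartheta\lesssim K^{-b\sigma/6}.
\]
Since $g_0$ moves $e$ by at most twice the bound in \eqref{near}, $d(e,\pm e_0)$ is at most $CK^b$ times that bound. Replacing $e$ by $e_0$, we may assume that $g_0=\exp(\vartheta e)$ and that
\begin{equation}\label{near2}
d(ze,e)\le\min(K^{-10b},hK^3)\qquad(z\in Z).
\end{equation}
Write $X^\perp$ for the component of $X$ orthogonal to $e$, and put $R_\theta=\Ad(\exp\theta e)$. Each $z\in Z$ can be written as
\[
z=\exp(Y(z))\exp(\theta(z)e),\qquad Y(z)\perp e,\quad|Y(z)|=d(ze,e).
\]
By \eqref{Z2} and \eqref{near2},
\begin{equation}\label{arc}
m\{z:e^{i\theta(z)}\in\Gamma\}\le L^Cr^\sigma\quad\text{for every arc $\Gamma$ of length }r\ge K^{-10b}.
\end{equation}

By the second bound in \eqref{Z2}, there is $z_*\in Z$ such that $X_0=Y(z_*)$ has length greater than $hK^{-1/10}$. Define small vectors $X_n$ by
\[
\exp X_{n+1}=g_0\exp(X_n)g_0^{-1}\exp(-X_n).
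\]
Since $g_0$ commutes with $\exp(\theta(z_*)e)$, we have $\exp X_1=g_0z_*g_0^{-1}z_*^{-1}$. Hence $\exp X_n\in A^{C2^n}$ for $n\ge1$. The Campbell--Hausdorff formula gives
\[
X_{n+1}=(R_\vartheta-I)X_n+O\big(|X_n|\,|(R_\vartheta-I)X_n|\big).
\]
The main term is orthogonal to $e$ and has length $\asymp\vartheta|X_n^\perp|$. By induction,
\begin{equation}\label{Xn}
|X_{n+1}|\asymp\vartheta|X_n|,\qquad|X_n\cdot e|\lesssim K^{-10b}|X_n|.
\end{equation}
Let $\mathcal N$ be the set of $n\ge1$ with $hK^{-2}\le|X_n|\le hK^{-1/10}$. As $|X_0|\le hK^3$, the elements of $\mathcal N$ are bounded in terms of $\sigma$.

\medskip\noindent\emph{Step 4: oscillation.}
Let $s$ be given by Theorem \ref{FD} for $\sigma'=\sigma/2$. For $n\in\mathcal N$ let $g_n$ be independent random elements with law $m^{*s}$, and put
\[
u=\prod_{n\in\mathcal N}g_n\exp(X_n)g_n^{-1},\qquad W=\sum_{n\in\mathcal N}\Ad(g_n)X_n .
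\]
Then $u\in A^k$, where $k$ depends only on $\sigma$. By Lemma \ref{calc}(2),
\begin{equation}\label{mult}
t^l(u)J=Je^{-ia_W}+O(K^{-1/10}).
\end{equation}

Call two points $x,x'$ of $\supp\phi$ \emph{separated} if
\[
d(x,x')>hK^{1/5}\quad\text{and}\quad|(x-x')^\perp|\ge K^{-b}|x-x'|.
\]
We claim that for such points, with $\xi=(l+1)(x-x')$,
\begin{equation}\label{osc}
|\mathbb E\,e^{-i\xi\cdot W}|\le K^{-c_2}.
\end{equation}
We have $K^{1/5-b}/h\lesssim|\xi^\perp|\lesssim K/h$ and $|X_1|\gtrsim hK^{-1/10-b}$. Since $3b<1/10$, there is a largest $n\ge1$ for which $\Lambda=|\xi^\perp||X_n^\perp|$ is at least $K^b$. By \eqref{Xn}, $\Lambda\lesssim K^{2b}$. Thus $hK^{b-1}\lesssim|X_n|\lesssim hK^{3b-1/5}$, and $n\in\mathcal N$.

Write $g_n=z_1\cdots z_s$ with $z_i\in Z$. By \eqref{near2} and \eqref{Xn},
\[
\xi\cdot\Ad(g_n)X_n=\xi^\perp\cdot R_{\theta(z_1)+\dots+\theta(z_s)}X_n^\perp+O(K^{-10b}|\xi||X_n|),
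\]
and the error is $O(K^{-7b})$. The $r$-neighbourhood of a line meets the unit circle in at most two arcs of length $O(r^{1/2})$. So by \eqref{arc}, Theorem \ref{FD} applies to the law of $e^{i\theta(z)}$ when $\lambda$ is small. It bounds $|\mathbb E\,e^{-i\xi\cdot\Ad(g_n)X_n}|$ by $K^{-c_2}$, and \eqref{osc} follows by independence.

Now let $\phi'=\phi1_H$ for a set $H\subset\supp\phi$, and put
\[
\Delta(H)=\sup_{x\in H}\int_{\{x'\in H:\ x,x'\text{ not separated}\}}|\phi(x')|^2\,dx'.
\]
Let $\|w''\|\le1$ and $\Psi=J^*w''$. Use \eqref{mult}, expand the square, and apply \eqref{osc} together with
\[
2|\phi'(x)\Psi(x)\phi'(x')\Psi(x')|\le|\phi'(x')\Psi(x)|^2+|\phi'(x)\Psi(x')|^2\qquad(x,x'\in H).
\]
This gives
\[
\mathbb E\,|\la t^l(u)J\phi',w''\ra|^2\lesssim K^{-1/5}+K^{-c_2}+\Delta(H).
\]
For every value of $u$ we have $Z\subset A^{k+1}u$. Therefore, by \eqref{Z1},
\begin{equation}\label{piece}
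\begin{split}
\int|\la t^l(z)J\phi',w'\ra|^2\,dm(z)
&\le\frac1{|Z|}\int_{A^{k+1}}\mathbb E\,|\la t^l(u)J\phi',t^l(g)^*w'\ra|^2\,dg\\
&\le L^C\big(K^{-c_3}+\Delta(H)\big).
\end{split}
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
We split $\supp\phi$ into four sets. The first two are its parts in $\{x\cdot e\ge\frac12\}$ and $\{x\cdot e\le-\frac12\}$. On either of them, the identity $(x-x')\cdot(x+x')=0$ gives $|x-x'|\lesssim|(x-x')^\perp|$. So two points which are not separated are within $hK^{1/5}$ of each other. Since $v$ is diffuse, $\Delta\le K^{-\tau}$ for these sets.

Divide the band $\{|x\cdot e|<\frac12\}$ by meridians into sectors of angle $\asymp K^{-b}$. Call a sector heavy if the integral of $|\phi|^2$ over it exceeds $K^{-b\sigma/2}$. The third set is the part of $\supp\phi$ in the sectors which are not heavy. Two points of the band which are not separated are either within $hK^{1/5}$ of each other, or have longitudes differing by $O(K^{-b})$. So $\Delta\lesssim K^{-\tau}+K^{-b\sigma/2}$ for this set.

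The fourth set $H$ is the part of $\supp\phi$ in the heavy sectors, of which there are at most $K^{b\sigma/2}$. By the Cauchy--Schwarz inequality,
\[
\int|\la t^l(z)J(\phi1_H),w'\ra|^2\,dm(z)\le\int|J^*w'(y)|^2\,m\{z:z^{-1}y\in H\}\,dy .
\]
By \eqref{near2}, $z^{-1}y=R_{-\theta(z)}y+O(K^{-10b})$. So for fixed $y$, the condition that $z^{-1}y$ lies in a given sector confines $e^{i\theta(z)}$ to an arc of length $O(K^{-b})$. By \eqref{arc}, the right-hand side is at most $L^CK^{b\sigma/2}K^{-b\sigma}$.

Combining this bound with \eqref{piece} for the first three sets, and with \eqref{Z3}, we obtain
\[
L^{-2}\le\int|\la t^l(z)v,w'\ra|^2\,dm(z)\le L^C\big(K^{-\tau}+K^{-c_4}\big).
\]
Since $L=K^\lambda$, this is false for small $\lambda$ and large $K$. The proof is complete.
\end{proof}

\end{document}
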